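\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=black,linkcolor=magenta,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theor]{Remark}
\newtheorem{question}[theor]{Question}

\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
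\newcommand{\bfD}{\mathbf{D}}
\newcommand{\Gam}{\Gamma}
\newcommand{\bs}{\backslash}

\begin{document}

\title{A short proof that rich representations extend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that geodesically rich representations of real and complex hyperbolic lattices into adjoint simple groups over local fields of characteristic zero extend to the ambient Lie group. Baldi, Miller, Stover, and Ullmo obtained this in two cases, by two different methods. Our argument covers both at once, and needs neither compatibility of the target nor cohomological rigidity. Beyond the equidistribution of totally geodesic submanifolds, it uses only textbook facts from ergodic theory and algebraic groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Motivation}

By the superrigidity theorem of Margulis \cite{Margulis}, the linear representations of an irreducible lattice of higher rank are governed by those of the ambient Lie group. Real and complex hyperbolic lattices can have many other representations. Say that a representation of a lattice $\Gam\subset G$ \emph{extends} if it is the restriction of a continuous homomorphism defined on $G$. Fisher \cite[Qtn.\ 3.15]{Fisher} has asked for conditions under which a representation of a hyperbolic lattice extends.

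Totally geodesic submanifolds provide such a condition. It first appeared in the arithmeticity theorems of Margulis--Mohammadi \cite{MM} and Bader--Fisher--Miller--Stover \cite{BFMS,BFMS2}, and Baldi--Miller--Stover--Ullmo \cite{BMSU} isolated it under the name of \emph{richness}. This paper gives a simpler proof of the main theorem of \cite{BMSU}.

\subsection{Rich representations and the main theorem}

Let $G$ be $\PO(1,n)$ with $n\ge3$ or $\PU(1,n)$ with $n\ge2$, let $X$ be its symmetric space, and let $\Gam\subset G$ be a lattice.\footnote{If $n$ is odd and $\Gam\subset\PO(1,n)$ preserves orientation, then $G$ must be read as the identity component, as in \cite{BFMS}: even the inclusion of $\Gam$ into that component extends no further. With this convention $\Gam$ is Zariski dense in $G$, by Borel's density theorem.} A \emph{geodesic submanifold} of $S_\Gam=\Gam\bs X$ will mean a properly immersed, connected, totally geodesic submanifold (or suborbifold) of finite volume and real dimension at least $2$, different from $S_\Gam$. It is \emph{maximal} if it lies in no other one.

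Throughout, $k$ is a local field of characteristic zero and $\bfH$ is a connected, adjoint, semisimple $k$-group.

\begin{defi}[{\cite[Def.\ 1.8]{BMSU}}]\label{def:rich}
A representation $\rho:\Gam\to\bfH(k)$ with unbounded, Zariski dense image is \emph{rich} if $S_\Gam$ has infinitely many distinct maximal geodesic submanifolds, with lifts $Y_i\subset X$ and stabilizers $\Gam_i=\mathrm{Stab}_\Gam(Y_i)$, such that the Zariski closure $\bfH_i$ of $\rho(\Gam_i)$ satisfies $\dim\bfH_i<\dim\bfH$.
\end{defi}

\begin{question}[{\cite[Qtn.\ 1.10]{BMSU}}]\label{qtn}
Must a rich representation extend?
\end{question}

The main theorem of \cite{BMSU}, Theorem 1.13 there, gives a positive answer for arithmetic $\Gam$ in two cases:
\begin{enumerate}
\item $\bfH$ is $k$-simple and \emph{strongly compatible} with $G$, a restriction on the homomorphisms from a parabolic subgroup of $G$ to subquotients of $\bfH$;
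\item $G=\PU(1,n)$, the $Y_i$ are complex subspaces, and $H^1(\Gam,\Ad_\bfH\circ\rho)=0$.
\end{enumerate}
We prove both cases together, in the following stronger form.

\begin{theor}\label{thm:main}
If $\bfH$ is $k$-simple, then every rich representation $\rho:\Gam\to\bfH(k)$ extends.
\end{theor}

Case (2) is printed in \cite{BMSU} without the hypothesis that $\bfH$ is $k$-simple. That hypothesis has to be understood, since the statement is false without it; see Section~\ref{sec:nonsimple}. The next theorem, which contains Theorem~\ref{thm:main}, is what remains true for general $\bfH$. The \emph{components} of $\rho$ are its projections to the $k$-simple factors of $\bfH$.

\begin{theor}\label{thm:general}
If $\rho:\Gam\to\bfH(k)$ is rich and all its components are unbounded, then at least one component extends.
\end{theor}

\subsection{Earlier proofs and the present one}

In \cite{BMSU}, case (1) is reduced to the superrigidity theorem \cite[Thm.\ 1.6]{BFMS}. The proof of the latter uses the structure of orbits and stabilizers for algebraic actions on spaces of measures, and then Bader and Furman's theory of algebraic representations of ergodic actions \cite{BF}. Case (2) uses Simpson's theory and an integrality theorem to produce a variation of Hodge structure, to which the geometric Zilber--Pink theorem \cite{BKU} is applied.

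The closest work is a recent paper of Maldague \cite{Maldague}. He proves Theorem~\ref{thm:main} for real hyperbolic lattices and $k=\R$ or $\C$, and for complex hyperbolic lattices when $k=\R$ and $\bfH$ is split or has rank one. His proof keeps the Bader--Furman framework, and adds an inversion relation for the boundary map that is analyzed according to the types of $G$ and $\bfH$. The remaining complex hyperbolic case is not treated there (he mentions AI-generated work on it that he chose not to include), so his results do not contain (2).

We follow the plan of \cite{BFMS}. Richness gives a measurable equivariant map on $G$ that is invariant under a simple subgroup $W$, and one wants it to be invariant under a horospherical subgroup $U$ as well. The simplification comes from assuming at the outset that $\rho$ does not extend, so that for archimedean $k$ its graph is Zariski dense. It suffices to treat maps to a projective space. Linear algebra shows that such a map is polynomial along $U$-orbits. If the polynomial is not constant, Poincar\'e recurrence gives one algebraic equation linking a boundary point to its image under the boundary map. A single such equation already contradicts the density of the graph. We therefore never have to identify the boundary map or examine the subgroups of $\bfH$, and neither Bader--Furman theory nor Hodge theory enters.

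Several ingredients are borrowed. Proposition~\ref{prop:measure} is the construction of \cite[Sec.\ 3]{BFMS} and \cite[Sec.\ 2]{BMSU}. Lemma~\ref{lem:finite} is a projective version of Margulis's finite dimensional spaces of measurable sections \cite[Ch.\ VII]{Margulis}, and replaces the passage to normalizers in \cite{BF}. Passing through the center of the Heisenberg group comes from \cite{BFMS2}. The Zariski closure of the graph is used by Margulis to go from a rational boundary map to an extension (see \cite[Sec.\ 5.1]{Zimmer}), and arguing by contradiction from its density is the self-joining method of Kim and Oh \cite{KO}. The principle that a nontrivial action of $U$ forces extension is Maldague's \cite[Thm.\ B]{Maldague}, and the main new point here is the direct proof of a version of it in Proposition~\ref{prop:key}. The last step combines classical arguments of Furstenberg \cite{Furstenberg} and Mautner \cite{Mautner}.

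\subsection{Outline of the paper}

Section~\ref{sec:background} lists the results we quote and turns richness into an invariant field of measures. Section~\ref{sec:lines} shows that invariant fields of lines are constant. Section~\ref{sec:proof} deduces Theorems~\ref{thm:main} and~\ref{thm:general}. Section~\ref{sec:nonsimple}, which is not needed for the proof, gives the counterexamples with nonsimple target.

\section{Dynamics background and invariant fields}\label{sec:background}

In this section and the next, $G$ stands for the identity component and $\Gam$ is a lattice in it. Let $\mu$ be the Haar probability measure on $\Gam\bs G$. We use two classical facts.
\begin{itemize}
\item \emph{Moore's theorem} \cite[Thm.\ 2.2.6]{Zimmer}. Every closed noncompact subgroup of $G$ acts ergodically on $(\Gam\bs G,\mu)$.
\item \emph{Furstenberg's boundary map} \cite[Sec.\ 4.3]{Zimmer}. If $P\subset G$ is a minimal parabolic subgroup and $\Omega$ is a compact metrizable $\Gam$-space, there is a measurable $\Gam$-equivariant map $G/P\to\Prob(\Omega)$.
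\end{itemize}
The only deep input is the following equidistribution theorem, which does not involve $\rho$ and is also the starting point of \cite{BMSU,Maldague}. It is deduced from the theorems of Ratner \cite{Ratner}, Dani--Margulis \cite{DaniMargulis}, and Mozes--Shah \cite{MS} in \cite[Sec.\ 3.1]{BFMS} and \cite[Sec.\ 8]{BFMS2}.

\begin{theor}\label{thm:equi}
Let $Y_i\subset X$ be lifts of infinitely many distinct maximal geodesic submanifolds of $S_\Gam$. After passing to a subsequence, $Y_i=g_iY$ with $g_i\in G$ and $Y$ fixed, and the following holds for $N=\mathrm{Stab}_G(Y)$. There are a closed, connected, noncompact, almost simple subgroup $W\subset N$ and $W$-invariant probability measures $\mu_i$, carried by $\Gam\bs\Gam g_iN$, that converge weak-$*$ to $\mu$.
\end{theor}

A \emph{field} with values in a separable metrizable $\Gam$-space $\Omega$ is a measurable map $\varphi:G\to\Omega$ with $\varphi(\gamma g)=\gamma\varphi(g)$ for $\gamma\in\Gam$. Fields that agree almost everywhere are identified. The group $G$ acts on fields by
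\[
(x\varphi)(g)=\varphi(gx),
\]
and $x\mapsto x\varphi$ is continuous for convergence in measure on compact sets. By Fubini's theorem, a $G$-invariant field is constant. If $\Omega$ is compact, disintegration identifies the fields $\nu$ with values in $\Prob(\Omega)$ with the probability measures $\int\delta_g\otimes\nu(g)\,d\mu$ on $\Gam\bs(G\times\Omega)$ that project to $\mu$. A field and the corresponding measure have the same stabilizer in $G$.

Representations $V$ of $\bfH$ are finite dimensional and $k$-rational, and $\Gam$ acts on them through $\rho$.

\begin{prop}\label{prop:measure}
If $\rho$ is rich, there are a subgroup $W$ as in Theorem~\ref{thm:equi}, a nontrivial irreducible representation $V$ of $\bfH$, and a $W$-invariant field with values in $\Prob(\PP(V))$.
\end{prop}

\begin{proof}
Let $\mathfrak h_i\subsetneq\mathfrak h$ be the Lie algebras of $\bfH_i$ and $\bfH$, and fix a decomposition of $\bigwedge^*\mathfrak h$ into irreducible summands. If $\mathfrak h_i$ is not an ideal, the line $\bigwedge^{\dim\mathfrak h_i}\mathfrak h_i$ is preserved by $\bfH_i$ and not by $\bfH$. It thus projects onto an $\bfH_i$-invariant line in a nontrivial summand $V$. If $\mathfrak h_i$ is an ideal, the identity component of $\bfH_i$ acts trivially on some simple ideal $V$ of $\mathfrak h$. In both cases $\Gam_i$ has a finite orbit in $\PP(V)$, so it fixes some $\theta_i\in\Prob(\PP(V))$. Pass to a subsequence along which $V$ is fixed and Theorem~\ref{thm:equi} holds.

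Since $\Gam\cap g_iNg_i^{-1}=\Gam_i$, the formula $\nu_i(\gamma g_ix)=\rho(\gamma)\theta_i$, for $\gamma\in\Gam$ and $x\in N$, is well defined. The measures $\int\delta_g\otimes\nu_i(g)\,d\mu_i$ on $\Gam\bs(G\times\PP(V))$ are $W$-invariant and project to $\mu_i$. As $\PP(V)$ is compact, a subsequence converges to a $W$-invariant probability measure that projects to $\mu$.
\end{proof}

\section{Invariant line fields are constant}\label{sec:lines}

Let $\bfG$ be the Zariski closure of $\Gam$ in the real algebraic group $\PO(1,n)$ or $\PU(1,n)$. Throughout this section we assume that
\begin{equation}\label{eq:dense}
\text{$k$ is nonarchimedean, or the graph of $\rho$ is Zariski dense in $\bfG_k\times\bfH$.}
\end{equation}
Given a representation $V$ of $\bfH$, a \emph{section} is a field with values in $V$, and a \emph{line field} is a field with values in $\PP(V)$. Lifting over a Borel fundamental domain shows that every line field is the span $[s]$ of a nowhere vanishing section $s$.

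\begin{theor}\label{thm:lines}
Assume \eqref{eq:dense}, and let $W\subset G$ be a closed, connected, noncompact, almost simple subgroup. Then, for every representation of $\bfH$, every $W$-invariant line field is constant.
\end{theor}

Fix an $\mathfrak{sl}_2$-triple in $\Lie(W)$, and let $A\subset W$ be its diagonal one-parameter subgroup. Let $U$ and $U^-$ be the two maximal unipotent subgroups of $G$ normalized by $A$. They generate $G$, and each contains one of the two unipotent one-parameter subgroups given by the triple. Let $P^-\supset AU^-$ be the normalizer of $U^-$.

\subsection{A finite dimensional space of sections}

We write $\sim$ for an equality that holds for almost every $g$, up to a nonzero scalar depending on $g$.

\begin{lem}\label{lem:finite}
Let $T\subset G$ be a closed noncompact subgroup, $B\subset G$ a closed connected subgroup normalizing $T$, and $[e]$ a $T$-invariant line field. Then $e$ lies in a finite dimensional $k$-vector space $E$ of sections such that:
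\begin{enumerate}
\item the evaluation map $\iota(g):E\to V$ is injective for almost every $g$, and $\iota(gt)\sim\iota(g)$ for each $t\in T$;
\item there is a continuous homomorphism $\tau:B\to\PGL(E)$ with $\iota(gb)\sim\iota(g)\tau(b)$ for each $b\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Sections form a module over the ring $R$ of measurable functions $\Gam\bs G\to k$. If $[s]$ is a $T$-invariant line field, then $ts=\chi(t)s$ for a map $\chi:T\to R^\times$, which we call the \emph{multiplier} of $s$. For given $c\in R^\times$ and $b\in B$, the line field $[c\cdot bs]$ is again $T$-invariant, and the multiplier of $c\cdot bs$ depends only on that of $s$. Call two $T$-invariant line fields \emph{equivalent} if they are spanned by sections with the same multiplier. By the previous sentence this is an equivalence relation, and $B$ permutes the classes.

Choose as many sections $s_1=e,s_2,\dots,s_r$ as possible that span $T$-invariant line fields and are linearly independent almost everywhere. Let $[s]$ be any $T$-invariant line field, with multiplier $\chi$. By ergodicity of $T$ and maximality of $r$, we have $s=\sum c_js_j$ with $c_j\in R$. Comparing coefficients gives
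\begin{equation}\label{eq:coeff}
t(c_js_j)=\chi(t)\,c_js_j\qquad(t\in T).
\end{equation}
By ergodicity each $c_j$ is zero or a unit, and in the latter case $[s]$ is equivalent to $[s_j]$. So there are finitely many classes. Being generated by one-parameter subgroups, $B$ has no proper subgroup of finite index, and hence preserves the class of $[e]$.

Renumber and rescale $s_2,\dots,s_r$ so that $s_1,\dots,s_m$ have the multiplier of $e$, and no other $[s_j]$ is equivalent to $[e]$. If $s$ also has the multiplier of $e$, then $c_j=0$ for $j>m$. For $j\le m$, Equation \eqref{eq:coeff} says that $c_j$ is $T$-invariant, hence constant. The sections with the multiplier of $e$ are therefore exactly the nonzero elements of $E=ks_1\oplus\dots\oplus ks_m$, and (1) holds.

Given $b\in B$, choose $c\in R^\times$ with $c\cdot be\in E$. Then $s\mapsto c\cdot bs$ is a linear automorphism of $E$, whose class $\tau(b)$ satisfies $\iota(gb)\sim\iota(g)\tau(b)$. By (1), the compact space $\PP(E)$ embeds in the space of line fields, and $\tau(b)$ acts on it as translation by $b$. Thus $\tau$ is a homomorphism with continuous orbit maps on $\PP(E)$. Evaluating on a projective frame shows that $\tau$ is continuous.
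\end{proof}

\subsection{The main step}

The next proposition is the one place where \eqref{eq:dense} is used.

\begin{prop}\label{prop:key}
Let $T\subset U$ be a nontrivial closed connected subgroup that is normal in $AU$. Then every $AT$-invariant line field is $U$-invariant.
\end{prop}

\begin{proof}
Let $[e_0]$ be such a line field, and apply Lemma~\ref{lem:finite} with $B=AU$. If $k$ is nonarchimedean, then $\PGL(E)$ is totally disconnected, so $\tau$ is trivial and we are done.

Now let $k$ be $\R$ or $\C$. As $AU$ is simply connected, we may lift $\tau$ to $\SL(E)$. Since $\Lie(U)$ is the derived algebra of the solvable algebra $\Lie(AU)$, it acts nilpotently by Lie's theorem. Hence $\tau$ is polynomial on $U$.

Suppose that $[e_0]$ is not $U$-invariant. Then $e_1=d\tau(\xi)e_0$ is nonzero for some eigenvector $\xi\in\Lie(U)$ of $\Ad(A)$. Choose $a\in A$ with $\Ad(a)\xi=2\xi$. Since $[e_0]$ is $A$-invariant, there is $\lambda\in k^\times$ with
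\begin{equation}\label{eq:weights}
\tau(a)e_0=\lambda e_0,\qquad\tau(a)e_1=2\lambda e_1.
\end{equation}
Choose an $\bfH$-equivariant projection $p$ of $V$ onto an irreducible summand such that $p\circ e_1\ne0$. The sections in $E$ killed by $p$ form a $\tau$-invariant subspace, so $p\circ e_0\neq0$ as well. By ergodicity of $T$,
\begin{equation}\label{eq:nonzero}
p(e_0(g))\ne0\quad\text{and}\quad p(e_1(g))\ne0
\end{equation}
for almost every $g$. Let $\Omega\subset\PP(V^*)$ be the projective space of linear forms that factor through $p$, and let $\eta:G/P^-\to\Prob(\Omega)$ be a boundary map.

\medskip
\noindent\emph{Recurrence gives an equation.} The probability measure $\int\delta_g\otimes\eta(gP^-)\,d\mu$ on $\Gam\bs(G\times\Omega)$ is invariant under $a\in P^-$. By \eqref{eq:weights}, the set of points $(g,[f])$ at which $f(e_0(g))$ and $f(e_1(g))$ are both nonzero is $a$-invariant, and on it translation by $a$ doubles the function $|f(e_1(g))/f(e_0(g))|$. By Poincar\'e recurrence this set is null. So, for almost every $g$,
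\[
f(e_0(g))\cdot f(e_1(g))=0\qquad\text{for $\eta(gP^-)$-almost every $[f]$.}
\]
Apply this at the points $gu$, and recall that $\iota(gu)\sim\iota(g)\tau(u)$. By Fubini's theorem we can fix one $g$ that satisfies \eqref{eq:nonzero} and for which
\begin{equation}\label{eq:relation}
f\big(\iota(g)\tau(u)e_0\big)\cdot f\big(\iota(g)\tau(u)e_1\big)=0
\end{equation}
for almost every $u\in U$ and $\eta(guP^-)$-almost every $[f]$.

\medskip
\noindent\emph{Density of the graph forbids it.} Let $\Sigma\subset G/P^-\times\Omega$ be the support of $\int\delta_y\otimes\eta(y)\,dy$, where $dy$ is a smooth volume. This compact set is $\Gam$-invariant and projects onto $G/P^-$, so it contains a point $(gP^-,[f_0])$. View $G/P^-$ inside the flag variety of $\bfG_k$. The Zariski closure $\overline\Sigma$ is invariant under the graph of $\rho$, and therefore under $\{1\}\times\bfH$ by \eqref{eq:dense}.

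By the Bruhat decomposition, $u\mapsto guP^-$ gives affine coordinates on a Zariski open subset of the flag variety. In these coordinates \eqref{eq:relation} is a polynomial equation in $(u,f)$. Over this open subset it holds on $\Sigma$ by continuity, and so it holds on $\overline\Sigma$. Taking $u=1$ and $f=f_0\circ h$, we obtain
\[
f_0(h\,e_0(g))\cdot f_0(h\,e_1(g))=0\qquad\text{for all }h\in\bfH.
\]
Since $\bfH$ is an irreducible variety, one of the two factors vanishes identically. By \eqref{eq:nonzero}, the kernel of $f_0$ then contains a nonzero subrepresentation of the irreducible representation $p(V)$. As $f_0$ factors through $p$, this gives $f_0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Let $\varphi=[e]$ be a $W$-invariant line field. It suffices to prove that $\varphi$ is $U$-invariant, since the same argument applies to $U^-$. Let $T\subset U\cap W$ be the one-parameter subgroup given by our triple. If $T$ is central in $U$, Proposition~\ref{prop:key} applies. Otherwise $G=\PU(1,n)$ and $U$ is a Heisenberg group with center $Z=[U,U]\cong\R$. Then $TZ$ is normal in $AU$, so by the same proposition we only need to show that $\varphi$ is $Z$-invariant.

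Apply Lemma~\ref{lem:finite} with $B=Z$, and replace $E$ by the span of $\tau(Z)[e]$. The field of subspaces $F(g)=\iota(g)E$ is the smallest one containing all the line fields $z\varphi$ with $z\in Z$, so it is $ATZ$-invariant. Proposition~\ref{prop:key}, applied to its top exterior power, shows that $F$ is $U$-invariant. For $u\in U$ we thus have $\varphi(gu)\subset F(g)$, and can define
\[
\psi_u:\Gam\bs G\longrightarrow\PP(E),\qquad\psi_u(g)=\iota(g)^{-1}\varphi(gu).
\]
Suppose that $u$ does not centralize $T$. Its commutators with $T$ then fill $Z$, so for each $z\in Z$ there is $t\in T$ with $tzu=ut$. Since $\varphi(gtzu)=\varphi(gu)$ and $\iota(gtz)\sim\iota(g)\tau(z)$, we get
\[
\psi_u(gtz)=\tau(z)^{-1}\psi_u(g).
\]
Hence the measure $(\psi_u)_*\mu$ is $\tau(Z)$-invariant. As $u\to1$ through such elements, $\psi_u$ converges in measure to the constant $[e]$. So $\tau(Z)$ fixes $[e]$, which means that $\varphi$ is $Z$-invariant.
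\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:general}}\label{sec:proof}

We return to the group $G$ of the introduction. As before $\bfG$ is the Zariski closure of $\Gam$, so $G\subset\bfG(\R)$. The following standard lemma supplies \eqref{eq:dense}.

\begin{lem}\label{lem:graph}
Let $k$ be $\R$ or $\C$, and let $\rho:\Gam\to\bfH(k)$ have Zariski dense image. If no component of $\rho$ extends, then the graph of $\rho$ is Zariski dense in $\bfG_k\times\bfH$.
\end{lem}

\begin{proof}
The Zariski closure $\bfD$ of the graph surjects onto both factors. So $\bfD\cap\bfH$ is a normal $k$-subgroup of $\bfH$, and hence a product of $k$-simple factors. Suppose that it omits a factor $\bfH'$. Then the image of $\bfD$ in $\bfG_k\times\bfH'$ projects bijectively, hence isomorphically, onto $\bfG_k$. It is therefore the graph of a $k$-homomorphism $\bfG_k\to\bfH'$, whose restriction to $G$ extends a component of $\rho$. This is excluded, so $\bfD$ contains $\bfH$.
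\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that no component extends, so that \eqref{eq:dense} holds. Richness, unboundedness of the components, and \eqref{eq:dense} all pass to subgroups of finite index. We may therefore replace $G$ by its identity component $G^\circ$ and $\Gam$ by $\Gam\cap G^\circ$. Let $W$, $V$, and $\nu:G\to\Prob(\PP(V))$ be given by Proposition~\ref{prop:measure}.

Let $d$ be the least dimension of a subspace $L\subset V$ with $\nu(g)(\PP(L))>0$. The mass $\theta(\PP(L))$ is upper semicontinuous in the pair $(\theta,L)$, so this number and the objects defined below depend measurably on $g$. By ergodicity of $W$, $d$ is almost everywhere constant.

\medskip
\noindent\emph{Case 1: $d<\dim V$.} Distinct subspaces of dimension $d$ meet in a $\nu(g)$-null set. So the largest mass among them is attained, and only by finitely many subspaces $L_1(g),\dots,L_r(g)$. Again $r$ is constant by ergodicity. The product of the lines $\bigwedge^dL_j(g)$ is a $W$-invariant line field in $\Sym^r(\bigwedge^dV)$, and it is constant by Theorem~\ref{thm:lines}. By unique factorization in the symmetric algebra, the set $\{L_1(g),\dots,L_r(g)\}$ is constant, hence $\Gam$-invariant. A subgroup of finite index in $\Gam$ thus preserves a proper nonzero subspace of $V$. Its image is Zariski dense in the connected group $\bfH$, which contradicts the irreducibility of $V$.

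\medskip
\noindent\emph{Case 2: $d=\dim V$.} Now almost every $\nu(g)$ is \emph{diffuse}, meaning that it gives no mass to proper projective subspaces. Any sequence $h_j$ in $\SL(V)$ has a subsequence that converges, after rescaling, to a nonzero $h\in\End(V)$. The corresponding projective maps converge uniformly on compact subsets of the complement of $\PP(\ker h)$. Along this subsequence, therefore,
\begin{equation}\label{eq:limit}
\theta_j\to\theta\text{ in }\Prob(\PP(V))\text{ with $\theta$ diffuse}\quad\Longrightarrow\quad h_j\theta_j\to h_*\theta.
\end{equation}

We claim that $\nu$ is constant. Let $u$ lie in $U$ or $U^-$, and choose $a\in A$ with $u_j=a^{-j}ua^j\to1$. Given $\varepsilon>0$, Lusin's theorem provides a compact set $C\subset G$ with $\mu(\Gam\bs\Gam C)>1-\varepsilon$, on which $\nu$ is continuous and has diffuse values. Put $C_j=C\cap Cu_j^{-1}$. The Haar measure of $C\smallsetminus C_j$ tends to zero and $a$ preserves $\mu$. Hence the points $\Gam g$ with $ga^j\in\Gam C_j$ for infinitely many $j$ form a set of measure at least $1-\varepsilon$. For almost every such $g$, writing $ga^j=\gamma_jc_j$ with $\gamma_j\in\Gam$ and $c_j\in C_j$, the $A$-invariance of $\nu$ gives
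\[
\nu(g)=\nu(ga^j)=\rho(\gamma_j)\nu(c_j),\qquad
\nu(gu)=\nu(gua^j)=\rho(\gamma_j)\nu(c_ju_j).
\]
Pass to a subsequence along which $c_j\to c\in C$ and the rescaled $\rho(\gamma_j)$ converge to $h\neq0$. Both $\nu(c_j)$ and $\nu(c_ju_j)$ tend to $\nu(c)$, so \eqref{eq:limit} yields $\nu(g)=h_*\nu(c)=\nu(gu)$. As $\varepsilon$ is arbitrary, $\nu$ is invariant under $U$ and $U^-$, which proves the claim.

The constant value of $\nu$ is a diffuse $\Gam$-invariant measure $\theta$. The image of $\bfH$ in $\SL(V)$ is a nonempty product of simple factors of $\bfH$, so the image of $\Gam$ in $\SL(V)$ is unbounded. An unbounded sequence in this image has a rescaled limit $h\neq0$ with $\det h=0$. By \eqref{eq:limit}, $\theta=h_*\theta$ is carried by the proper subspace $\PP(hV)$, a contradiction.
\end{proof}

Theorem~\ref{thm:main} is the case where $\rho$ has a single component.

\begin{rmk}
Richness was used only through Proposition~\ref{prop:measure}. For adjoint $k$-simple targets in characteristic zero, the argument therefore also proves \cite[Thm.\ 1.6]{BFMS} and \cite[Thm.\ 1.3]{BFMS2} with no compatibility hypothesis. This includes the target $\PU(1,n)$, for which \cite{BFMS2} uses the incidence geometry of chains. It also includes $\PGL_{n+1}(\C)$, which the proof of arithmeticity in \cite{BFMS2} has to exclude by Hodge theory.
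\end{rmk}

\section{Targets that are not simple}\label{sec:nonsimple}

We now explain why case (2) of \cite[Thm.\ 1.13]{BMSU} requires a simple target. Let $\Gam\subset\PU(1,2)$ be a cocompact arithmetic lattice defined by a hermitian form over a CM field. Then $S_\Gam$ contains infinitely many totally geodesic complex curves, and these are maximal.

Let $k$ be $\R$ or $\C$ and let $\bfH'$ be adjoint and $k$-simple. Suppose that $\rho':\Gam\to\bfH'(k)$ has Zariski dense image, satisfies $H^1(\Gam,\Ad\circ\rho')=0$, and does not extend. Consider
\[
\rho:\Gam\longrightarrow(\bfG_k\times\bfH')(k),\qquad\rho(\gamma)=(\gamma,\rho'(\gamma)).
\]
Its image is Zariski dense by Lemma~\ref{lem:graph}. The first component makes $\rho$ unbounded and rich, with the $Y_i$ complex. Moreover $H^1(\Gam,\Ad\circ\rho)=0$, because $H^1(\Gam,\Lie(G))=0$ by Weil's theorem \cite{Weil1,Weil2}. So $\rho$ satisfies the conditions of (2), but it does not extend.

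For a torsion-free example with $k=\C$, define $\Gam$ by the form $-\sqrt2|x_0|^2+|x_1|^2+|x_2|^2$ over $\Q(\sqrt2,\sqrt{-1})$. Let $\rho':\Gam\to\PU(3)\subset\PGL_3(\C)$ be the Galois conjugate of the inclusion under $\sqrt2\mapsto-\sqrt2$. Zariski density and the vanishing of $H^1$ are preserved by Galois conjugation. Since $\Gam$ is cocompact, an extension of $\rho'$ to $G$ would have bounded image and hence be trivial. So $\rho'$ does not extend.

\begin{rmk}
If torsion is allowed, one can also take $k=\R$ with both components unbounded. Let $\Gam$ be the Deligne--Mostow lattice with five weights equal to $2/5$, which is cocompact and arithmetic of the above kind \cite{DM}. It is the quotient of the pure mapping class group of the five-punctured sphere by the fifth powers of all Dehn twists. Forgetting a puncture gives a surjection $\rho'$ onto the $(5,5,5)$ triangle group $\Delta\subset\PGL_2(\R)$, and $\rho'$ does not extend for dimension reasons. Its kernel is the image of the point-pushing subgroup, so $\Gam$ acts trivially on the abelianization of this kernel. Since $\Delta$ fixes no nonzero vector of $\mathfrak{sl}_2(\R)$, the inflation-restriction sequence gives $H^1(\Gam,\mathfrak{sl}_2(\R))=H^1(\Delta,\mathfrak{sl}_2(\R))$. The latter vanishes for a triangle group \cite{Weil2}.
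\end{rmk}

\end{document}
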